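\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Kbar}{\overline K}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\Lbar}{\overline{\mathcal L}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\iter}[2]{#1^{\circ #2}}
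\newcommand{\hh}[1]{\widehat h_{#1}}

\title{Polynomial gaps for canonical heights over $\Kab$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a number field and let $f\in K(z)$ have degree at least $2$.
Ferraguti and Pagano proved that $\Kab$ contains only finitely many points of
small canonical height, unless $f$ is conjugate to a power, signed Chebyshev
or CM Latt\`es map. Under the same hypothesis we treat points of any degree
$D$ over $\Kab$, with bounds polynomial in $D$: such a point either has
canonical height $\gg D^{-2-\eta}$ or has degree $\ll D^{3+\eta}$ over $K$.
If moreover $f$ is not a Latt\`es map, then in each extension of $\Kab$ of
degree $D$ all but finitely many points have canonical height
$\gg D^{-1}(\log 2D)^{-2}$. As a consequence, a polynomial bound in the
dynamical Lehmer problem over $K$ implies one over $\Kab$.
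\end{abstract}
\maketitle

\section{Introduction and statements}\label{sec:intro}

Amoroso and Zannier \cite{AZ00} proved that an algebraic number of degree $D$
over the maximal abelian extension of a number field has Weil height either
zero or $\gg D^{-1-\eta}$, for every $\eta>0$. The case $D=1$, due over $\Q$
to Amoroso--Dvornicich \cite{AD00}, was recently carried over to canonical
heights of rational maps by Ferraguti and Pagano \cite{FP26}. Here we extend
their theorem to every $D$, with bounds that are polynomial in $D$.

Throughout, $K$ is a number field with algebraic closure $\Kbar$, absolute
Galois group $G_K$ and maximal abelian extension $\Kab$. The map $f\in K(z)$
has degree $d\geq2$ and canonical height $\hh f$. We keep the terminology of
\cite{FP26}.

\begin{definition}
The map $f$ is \emph{exceptional} if some $\Kbar$-conjugate of it is
$z^{\pm d}$, plus or minus a Chebyshev polynomial, or a Latt\`es map. It is
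\emph{strongly exceptional} if it is exceptional and is not a Latt\`es map
attached to an elliptic curve without complex multiplication.
\end{definition}

The main theorem of \cite{FP26} states that if $f$ is not strongly
exceptional, then for some $\varepsilon>0$ only finitely many
$P\in\P^1(\Kab)$ have $\hh f(P)<\varepsilon$. This is the case $D=1$ of our
main result.

\begin{theorem}\label{thm:main}
Suppose that $f$ is not strongly exceptional, and let $\eta>0$. There is
$c=c(f,K,\eta)>0$ such that, for every $D\geq1$ and every $P\in\P^1(\Kbar)$
with $[\Kab(P):\Kab]\leq D$,
\begin{equation}\label{eq:main}
 \hh f(P)<\frac{c}{D^{2+\eta}}
 \quad\Longrightarrow\quad
 [K(P):K]\leq\frac{D^{3+\eta}}{c}.
\end{equation}
In particular, for each $D$ only finitely many such points have
$\hh f(P)<cD^{-2-\eta}$. If $f$ is nonexceptional, then $D^{2+\eta}$ and
$D^{3+\eta}$ can be replaced by $D^2\log 2D$ and $D^3(\log 2D)^3$.
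\end{theorem}

The finiteness follows from \eqref{eq:main} by Northcott's theorem. A
polynomial decay of the height gap is unavoidable. Indeed, as $\zeta$ runs
over the roots of unity, the sets $f^{-n}(\zeta)$ provide infinitely many
points of degree at most $d^n$ over $\Kab$ and of height $O(d^{-n})$. The
best possible exponent for the gap therefore lies between $1$ and $2$. We
expect it to be $1$, but we do not prove this. We do reach the exponent $1$
when the points lie in a single field.

\begin{theorem}\label{thm:field}
Suppose that $f$ is nonexceptional. There is $c=c(f,K)>0$ such that, for
every extension $M/\Kab$ of finite degree $D$,
\[
 \Bigl\{P\in\P^1(M):\hh f(P)<\frac{c}{D(\log 2D)^2}\Bigr\}
 \quad\text{is finite}.
\]
\end{theorem}

The constants in both theorems are ineffective. The finiteness of the abelian
points in a backward orbit is the key to the proof of the Andrews--Petsche
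conjecture in \cite{FP26}. Theorem~\ref{thm:main} gives it a quantitative
form.

\begin{corollary}\label{cor:orbit}
Suppose that $f$ is not strongly exceptional, and let $\alpha\in\P^1(K)$ and
$\eta>0$. If $P$ is preperiodic or lies in the backward orbit of $\alpha$,
then
\[
 [\Kab(P):\Kab]\gg_{f,K,\alpha,\eta}[K(P):K]^{1/3-\eta}.
\]
\end{corollary}

The dynamical Lehmer conjecture \cite[Conjecture~3.25]{Sil07} predicts that
$\hh f(P)\gg[K(P):K]^{-1}$ for wandering points $P$. Up to the value of the
exponent, Theorem~\ref{thm:main} reduces its relative version to the absolute
one.

\begin{corollary}\label{cor:lehmer}
Suppose that $f$ is not strongly exceptional, and let $\eta>0$. Let $P$ range
over the wandering points, and put $D=[\Kab(P):\Kab]$.
\begin{enumerate}
\item[\textup{(i)}] If $\hh f(P)\gg[K(P):K]^{-\kappa}$ for some
$\kappa\geq1$, then $\hh f(P)\gg D^{-3\kappa-\eta}$.
\item[\textup{(ii)}] Unconditionally,
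$\hh f(P)\geq\exp(-O_{f,K,\eta}(D^{3+\eta}))$.
\end{enumerate}
\end{corollary}

For strongly exceptional maps, relative lower bounds at wandering points come
from \cite{AZ00} and from Ratazzi's theorem on CM elliptic curves
\cite{Rat04}. For a general map, Baker \cite{Bak06} proved that an extension
of $K$ of degree $n$ contains $O(n\log 2n)$ points with $\hh f\leq c/n$.
Theorem~\ref{thm:field} gives the same threshold over $\Kab$, up to
logarithms. Applying \cite{FP26} to a finite extension of $K$ also gives a
gap for each field $M$, but with no control on its dependence on $M$.

Before \cite{FP26}, Looper \cite{Loo21} had proved the case $D=1$ for
polynomials with a finite superattracting cycle and a place without potential
good reduction. Ji--Song--Xie \cite{JSX26} classified virtually abelian
backward orbits in every dimension, and G.-R.~Zhang \cite{Zha26} treated the
critical height over $\Kab$. Bounds that depend on the degree are known for
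special polynomials; see Habegger--Schmidt \cite{HS26} for the absolute
problem and Cangini \cite{Can26a,Can26b} over cyclotomic fields.

\subsection*{Structure of the proof}
As in \cite{FP26,JSX26}, we study pairs $(P,Q)$ of conjugates which lie
$p$-adically close to the graph of Frobenius or to the diagonal. When $D=1$,
the congruences of \cite{AZ00} give one $Q$ that works at every place above a
fixed place of $K$. In general there are $D$ candidates, and each may work at
only a proportion $1/D$ of these places.

In Section~\ref{sec:aux} we show that small pairs with this weaker property
lie on an auxiliary curve of degree about $D^2\log 2D$. The degree drops to
about $D\log 2D$ when all the pairs satisfy the congruence at the same
places. This accounts for the two exponents in Theorems~\ref{thm:main}
and~\ref{thm:field}.

We then have to count small points on curves of large degree. The uniform
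Bogomolov theorems of Mavraki--Schmidt \cite{MS25} and Ji--Yap \cite{JY26}
fix the degree of the curve, so we prove what we need in
Section~\ref{sec:curves}. For nonexceptional $f$, a component with many small
points is sent by a pair of iterates into a fixed finite list of curves. This
replaces the classification of periodic curves used in \cite{FP26}.
Following the idea of that paper, we choose $p$ so that the congruence
remains a nontrivial condition on such components. They can then account for
only a small part of the congruences, and counting the points on the other
components bounds the number of conjugates of $P$
(Sections~\ref{sec:local} and~\ref{sec:nonex}). For Latt\`es maps
(Section~\ref{sec:lattes}) we use a theorem of Galateau in place of the
finite list, and we let $p$ grow slowly with $D$.

\section{Preliminaries}\label{sec:prelim}

If $K'/K$ is finite, then $\Kab\subseteq(K')^{\mathrm{ab}}$ and
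$[K(P):K]\leq[K':K][K'(P):K']$. We may therefore enlarge $K$ in proving
Theorems~\ref{thm:main} and~\ref{thm:field}. We take $K$ totally complex and
fix an embedding $K\subset\C$. Unless otherwise stated, implied constants and
the positive constants $c_1,c_2,\ldots$ depend only on $f$ and $K$. In
particular they do not depend on the auxiliary prime $p$.

The letter $w$ denotes an absolute value on $\Kbar$ extending a standard one
on $\Q$, and $\C_w$ is the completion. If $\varphi(w)$ depends only on the
restriction of $w$ to a number field $L\supseteq K$, and $v$ is a place of
$K$, we put
\[
 \int\varphi\,dw=\sum_{w}\frac{[L_w:\Q_w]}{[L:\Q]}\varphi(w),
 \qquad
 \E_v\varphi=\sum_{w\mid v}\frac{[L_w:K_v]}{[L:K]}\varphi(w),
\]
the sums being over places of $L$.

Fix a homogeneous lift $\mathbf F=(F_0,F_1)$ of $f$ over $K$. A place is
\emph{good} if it is finite and $\mathbf F$ is integral with unit resultant
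there. With $\norm{\cdot}_w$ the maximum norm, let
$G_w(\mathbf x)=\lim d^{-n}\log\norm{\iter{\mathbf F}n(\mathbf x)}_w$. Then
$\hh f(x)=\int G_w(\mathbf x)\,dw$ for any lift $\mathbf x$ of $x$. There are
$\varkappa>0$ and bounded numbers $\beta_w\geq0$, zero at the good places,
such that
\begin{equation}\label{eq:green}
 \bigl|G_w(\mathbf x)-\log\norm{\mathbf x}_w\bigr|\leq\beta_w,
 \qquad
 G_w(x',1)\leq G_w(x,1)+\beta_w\abs{x'-x}_w^{\varkappa}
\end{equation}
whenever $\abs{x'-x}_w\leq1$. The second inequality is the H\"older
continuity of the dynamical potentials \cite[Section~6]{FRL06}.

Let $X_r=(\P^1)^r$ with $r\in\{1,2\}$. For $z=(x_j)\in X_r(\Kbar)$, put
$\hh f(z)=\max_j\hh f(x_j)$. For a form $H$ of multidegree $(N_j)$, put
\[
 \norm H_w(z)=\abs{H(\mathbf x_1,\ldots,\mathbf x_r)}_w
 \exp\Bigl(-\sum_jN_jG_w(\mathbf x_j)\Bigr).
\]
If $H(z)\neq0$, the product formula gives
\begin{equation}\label{eq:product}
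 \int\log\norm H_w(z)\,dw=-\sum_jN_j\hh f(x_j).
\end{equation}
We use the following basis, whose construction is due to Baker \cite{Bak06}.

\begin{lemma}\label{lem:basis}
Suppose that each $N_j+1\geq2$ is a power of $d$, and let $U=\prod_j(N_j+1)$.
The forms of multidegree $(N_j)$ have a basis $e_1,\ldots,e_U$ over $K$,
integral at the good places, such that
\[
 \log\sup\Bigl\lVert\sum_ia_ie_i\Bigr\rVert_w
 \leq\log\max_i\abs{a_i}_w+\gamma_w\log U,
\]
where $\gamma_w\ll1$, and $\gamma_w=0$ at the good places.
\end{lemma}
\begin{proof}
By taking products we reduce to $r=1$ and $N_1=d^k-1$. The ring
$A=K[X_0,X_1]$ is a graded free module over $K[F_0,F_1]$, with generators of
degree at most $2d-2$. So $A_{dn+d-1}=A_{d-1}\otimes(A_n\circ\mathbf F)$.
By induction, the products $\prod_{j<k}m_j\circ\iter{\mathbf F}j$, where the
$m_j$ are monomials of degree $d-1$, form a basis of $A_{N_1}$. By
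\eqref{eq:green}, each has norm at most $\exp((d-1)k\beta_w)$. Now use the
triangle inequality.
\end{proof}

The next lemma records two cases of the absolute Siegel lemma, which follows
from Zhang's theorem on successive minima; see \cite[Theorem~5.2]{Zha95} and
\cite{GR17}. Here $h$ is the projective Weil height.

\begin{lemma}\label{lem:siegel}
Let $U\geq2$.
\begin{enumerate}
\item Any $n\leq U/2$ linear forms on $\Kbar^U$ of height at most $h_0$ have
a common zero $\mathbf a\neq0$ with $h(\mathbf a)\leq2nh_0/U+2\log U$.
\item Let $L$ be a number field and $\Omega\subseteq\mathcal O_L^U$ a
submodule of finite index. For finite $w$, let $\abs{\cdot}_{\Omega,w}$ be
the norm on $\C_w^U$ whose unit ball is spanned by $\Omega$. For infinite
$w$, let it be the maximum norm. Then some nonzero $\mathbf a\in\Kbar^U$
satisfies
\[
 \int\log\abs{\mathbf a}_{\Omega,w}\,dw
 \leq\frac{\log[\mathcal O_L^U:\Omega]}{U[L:\Q]}+\log U.
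\]
\end{enumerate}
\end{lemma}

Curves in $X_2$ are taken over $\Kbar$, and $\Delta$ is the diagonal. The
bidegree of a curve is that of a reduced equation. An irreducible curve of
bidegree $(a,b)$ is a \emph{fiber} if $ab=0$; otherwise its two projections
have degrees $b$ and $a$.

The functions $G_w$ make $\mathcal O(1)$ into a nef adelic line bundle
$\Lbar$ with $f^*\Lbar=d\Lbar$ and $\Lbar^2=0$. We normalize intersection
numbers so that they do not depend on the field of definition. Let
$\Lbar_1,\Lbar_2$ be the two pullbacks to $X_2$. For an irreducible curve
$C$, put $\hh f(C)=\Lbar_1\cdot\Lbar_2\cdot C\geq0$. Since
$\Lbar_1^2\Lbar_2=\Lbar_1\Lbar_2^2=0$, the Mahler formula \cite{CLT09} gives,
for a nonzero form $H$ with divisor $\sum m_CC$,
\begin{equation}\label{eq:mahler}
 \sum_Cm_C\hh f(C)\leq\int\log\sup\norm H_w\,dw.
\end{equation}

Let $\mu$ be the equilibrium measure of $f$ on $\P^1(\C)$. Let $\mathcal X$
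be a smooth projective geometrically connected curve over a number field
$L\supseteq K$, with nonconstant functions $x,y\in L(\mathcal X)$, and put
$\langle x,y\rangle=x^*\Lbar\cdot y^*\Lbar$. We write $\E_\infty$ for the
average over the $K$-embeddings $\iota:L\to\C$.

\begin{lemma}\label{lem:hodge}
With this notation, the following hold.
\begin{enumerate}
\item Let $t_j\in\mathcal X(\Kbar)$ be distinct points with $x(t_j)$
preperiodic. Then $\hh f(y(t_j))\to\langle x,y\rangle/\deg x$, and the
$G_L$-orbits of the $t_j$ equidistribute on each $\mathcal X_\iota(\C)$ with
respect to $x^*\mu/\deg x$.
\item Let $\rho=\deg y/\deg x$. For smooth real functions $\varphi_\iota$ on
$\mathcal X_\iota(\C)$,
\[
 \Bigl(\E_\infty\int\varphi_\iota\,(\rho\,x^*\mu-y^*\mu)\Bigr)^2
 \ll\rho\,\langle x,y\rangle\;
 \E_\infty\int d\varphi_\iota\wedge d^c\varphi_\iota .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
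The sequence in (1) is generic and of height zero for $x^*\Lbar$, so
\cite[Lemme~6.1]{CLT09} and \cite[Theorem~3.1]{Yua08} apply. By the
arithmetic Hodge index theorem \cite{YZ17}, the intersection form is negative
semidefinite on integrable adelic $\Q$-line bundles of degree zero on
$\mathcal X$. For (2), apply the Cauchy--Schwarz inequality to
$\rho\,x^*\Lbar-y^*\Lbar$, whose square is $-2\rho\langle x,y\rangle$, and to
the trivial bundle with the metrics $e^{-\varphi_\iota}$.
\end{proof}

\section{Good reduction and auxiliary curves}\label{sec:aux}

Call $(p,v)$ \emph{admissible} if $p\geq5$ is prime and $v$ is a good place
of $K$ with $K_v=\Q_p$. Fix such a pair; a tilde denotes reduction. For a
nonzero form $R$ on $X_r$ over $\Kbar$ and $w\mid v$, let $\abs R_w$ be the
largest absolute value of a coefficient, and put
\[
 t_w(R,z)=\min\Bigl\{1,-\log_p\frac{\norm R_w(z)}{\abs R_w}\Bigr\}\in[0,1].
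\]
The next lemma is a quantitative substitute for the equidistribution
obstruction of \cite{FP26}. It requires a congruence only on average.

\begin{lemma}\label{lem:aux}
Let $R$ be a nonzero form on $X_r$ whose partial degrees have sum at most
$s$, where $s\geq1$. For $w\mid v$, let $\tau_w\in[0,1]\cap\Q$ depend only on
the restriction of $w$ to some number field. Let
$0<\theta\leq\tau:=\E_v\tau_w$, and put $\Theta=s\tau\theta^{-2}$. There is a
nonzero form $H$, of degree $N\ll\Theta\log2\Theta$ in each variable, that
vanishes at every $z\in X_r(\Kbar)$ with
\[
 \E_v\min\{\tau_w,t_w(R,z)\}\geq\theta,\qquad \hh f(z)\leq c_1/\Theta.
\]
\end{lemma}
\begin{proof}
Let $N+1$ be a power of $d$, let $U=(N+1)^r$, and let $m\geq1$. Choose a
number field $L$ over which the data are defined, so large that for each
$w\mid v$ there is $\varpi_w\in L_w$ with $\abs{\varpi_w}_w=p^{-\tau_w}$.

Fix $w\mid v$. Let $V_i$ be the $\mathcal O_{L_w}$-module of integral forms
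of degree $N$ in each variable that are divisible by $R^i$ over $L_w$. It is
saturated in $V_0$, of corank at most $is(N+1)^{r-1}$. Hence
$W_w=\sum_{i=0}^m\varpi_w^{m-i}V_i$ has index
$\#(\mathcal O_{L_w}/\varpi_w)^\ell$ in $V_0$, where
\[
 \ell=\sum_{i=1}^m\operatorname{corank}V_i\leq\frac{sm^2U}{N+1}.
\]
By Gauss's lemma, each element of $W_w$ has norm at most
$p^{-m\min\{\tau_w,t_w(R,z)\}}$ at $z$.

Let $\Omega$ consist of the $\mathbf a\in\mathcal O_L^U$ with
$\sum a_ie_i\in W_w$ for all $w\mid v$. Take the vector $\mathbf a$ given by
Lemma~\ref{lem:siegel}(2), and put $H=\sum a_ie_i$. Suppose that $z$
satisfies the first condition of the statement and that $H(z)\neq0$. Then
\eqref{eq:product} and Lemma~\ref{lem:basis} give
\[
 2N\hh f(z)\geq\frac{\log p}{[K:\Q]}
 \Bigl(m\theta-\frac{sm^2\tau}{N+1}\Bigr)-O(\log(N+1)).
\]
Assume $N\geq2\Theta$ and take $m=\lfloor\theta N/(2s\tau)\rfloor\geq1$. The
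expression in parentheses is then at least $m\theta/2\geq N/(8\Theta)$. Since
$\Theta\geq1$, we can take $N$ comparable to a large constant times
$\Theta\log2\Theta$, so that the error term is at most half of the main term.
We obtain $\hh f(z)\gg1/\Theta$, which proves the lemma.
\end{proof}

For $q\in\{1,p\}$, put
\[
 \mathscr S_q=Y_0X_1^q-Y_1X_0^q,\qquad
 t_{q,w}(x,y)=t_w(\mathscr S_q,(x,y)).
\]
Thus $t_{q,w}(x,y)=\min\{1,-\log_p\delta_w(x^q,y)\}$, where $\delta_w$ is the
chordal distance. The curve $\widetilde{\mathscr S}_q=0$ is the diagonal if
$q=1$ and the graph of Frobenius if $q=p$.

\begin{definition}
A curve in $X_2$ is \emph{$q$-transversal} if there is no $w\mid v$ at which
its reduction contains the curve $\widetilde{\mathscr S}_q=0$.
\end{definition}

Fibers are $q$-transversal, $\Delta$ is $p$-transversal, and a finite union
of $q$-transversal curves is $q$-transversal.

\begin{lemma}\label{lem:transversal}
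Let $\Psi$ be a $q$-transversal curve of bidegree at most $(N,N)$, where
$N\geq1$. There is a set $\mathcal E\subset\P^1(\Kbar)$ with
$\#\mathcal E\ll p^3N\log(pN)$ and the following property. If
$x\notin\mathcal E$ and $\hh f(x)\leq c_1/(8p^3N)$, then for every finite set
$Y$ with $\{x\}\times Y\subseteq\Psi$,
\[
 \E_v\min\Bigl\{1,\sum_{y\in Y}t_{q,w}(x,y)\Bigr\}<\frac1{2p}.
\]
\end{lemma}
\begin{proof}
Write $\Psi$ also for an equation of the curve, and put
$R(X_0,X_1)=\Psi(X_0,X_1;X_0^q,X_1^q)$. Transversality means that
$\abs R_w=\abs\Psi_w$ for every $w\mid v$. The form
$\Psi(\mathbf x;\,\cdot\,)$ vanishes on $Y$, so Gauss's lemma gives
\[
 \norm R_w(x)\leq\abs\Psi_w\prod_{y\in Y}\delta_w(x^q,y).
\]
Hence the minimum in the statement is at most $t_w(R,x)$. Apply
Lemma~\ref{lem:aux} on $\P^1$ with $s=2pN$, $\tau_w=1$ and $\theta=1/(2p)$,
and let $\mathcal E$ be the set of zeros of $H$.
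\end{proof}

\section{Small points on curves}\label{sec:curves}

We first show that a curve with many small points has small height. We use
the absolute Siegel lemma with multiplicities, in the manner of
Amoroso--David \cite{ADa03}. No hypothesis on $f$ is needed here.

\begin{lemma}\label{lem:many}
Let $C$ be an irreducible curve of bidegree $(a,b)$ with $1\leq a,b\leq N$,
and let $\Lambda\geq100d^2$. If $C$ contains more than $\Lambda ab$ points
$z$ with $\hh f(z)\leq\varepsilon$, then
\[
 \hh f(C)\ll N\varepsilon+\Lambda^{-1}\log(\Lambda N).
\]
\end{lemma}
\begin{proof}
At most $a+b\leq2ab$ points of $C$ have an infinite coordinate. So we can
choose $n$ of the given points in $\mathbb A^2$, with
$\Lambda ab/2<n\leq\Lambda ab$. Let $m$ be a large integer. Let $A+1$ and
$B+1$ be the least powers of $d$ that are at least $\Lambda ma/(4d)$ and
$\Lambda mb/(4d)$, respectively. Put $U=(A+1)(B+1)$. We look for a form
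$H=\sum a_ie_i$ of bidegree $(A,B)$ with multiplicity at least $2m$ at the
$n$ points. The number of linear conditions is at most
$3nm^2\leq48d^2U/\Lambda\leq U/2$.

Each condition is the vanishing of a Taylor coefficient of order less than
$2m$ at a point $(x,y)$. Apply Cauchy's estimate to the $e_i$ on the bidisc
centered at $(x,y)$ of radius $1$ at the good places, and of radius
$(\Lambda N)^{-1/\varkappa}$ at the others. Since $A+B\leq\Lambda mN$,
Lemma~\ref{lem:basis} and \eqref{eq:green} bound the height of the condition
by
\[
 \Lambda mN\varepsilon+O(m\log(\Lambda N))+O(\log U).
\]
Lemmas~\ref{lem:siegel}(1) and~\ref{lem:basis} now give a solution $H\neq0$
with
\begin{equation}\label{eq:smallH}
 \int\log\sup\norm H_w\,dw
 \leq O\bigl(mN\varepsilon+m\Lambda^{-1}\log(\Lambda N)+\log U\bigr).
\end{equation}

A partial derivative of order less than $m$ of the dehomogenization of $H$
has multiplicity at least $m$ at the $n$ points. Since
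$nm>\Lambda mab/2>Ab+Ba$, B\'ezout's theorem shows that it vanishes on $C$.
So $C$ has multiplicity at least $m$ in the divisor of $H$. By
\eqref{eq:mahler}, $m\hh f(C)$ is at most the left side of
\eqref{eq:smallH}. Divide by $m$ and let $m\to\infty$.
\end{proof}

For the rest of this section $f$ is nonexceptional. As in
Ghioca--Nguyen--Ye \cite{GNY19}, this hypothesis enters through Levin's
theorem on symmetries of the Julia set \cite[Theorem~1]{Lev90}. We need the
following case of it. Let $B$ be a disc centered on the Julia set, and let
$\rho>0$. Then every normal family of holomorphic maps $\psi:B\to\P^1(\C)$
with $\psi^*\mu=\rho\mu|_B$, having no constant limit function, is finite.

\begin{lemma}\label{lem:rigidity}
Let $(\mathcal X_i,x_i,y_i)$ be a sequence of curves with functions as in
Lemma~\ref{lem:hodge}, and put $n_i=\deg x_i$. Suppose that
\[
 \operatorname{genus}(\mathcal X_i)\leq n_i,\qquad
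 d^{-1}\leq\frac{\deg y_i}{n_i}\leq d,\qquad
 \frac{\langle x_i,y_i\rangle}{n_i}\longrightarrow0.
\]
Then the curves $C_i=(x_i,y_i)(\mathcal X_i)$ are not pairwise distinct.
\end{lemma}
\begin{proof}
Suppose that they are. Consider the probability measures
\[
 m_i=n_i^{-1}\,\E_\infty\,(x_i,y_i)_*(x_i^*\mu)
\]
on $X_2(\C)$. We claim that $m_i\to\mu\times\mu$. Let $\varphi$ be continuous
and let $\delta>0$. Apply Yuan's theorem \cite[Theorem~3.7]{Yua08} to
$(f,f)$. It gives $\varepsilon>0$ and a proper closed set $W\subset X_2$ such
that, for $z\notin W$ with $\hh f(z)<\varepsilon$, the average of $\varphi$
over $G_K\cdot z$ is within $\delta$ of $\int\varphi\,d(\mu\times\mu)$.
(Otherwise, as there are only countably many closed sets, some generic small
sequence would fail to equidistribute.) For large $i$ we have
$C_i\not\subseteq W$ and $\langle x_i,y_i\rangle/n_i<\varepsilon$. By
Lemma~\ref{lem:hodge}(1), $m_i$ is then a limit of orbit measures of such
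points $z$. This proves the claim.

Next we show that many sheets of $\mathcal X_i$ are graphs over a fixed disc,
by a count in the style of Briend--Duval \cite{BD01}. Let $\omega$ be the
spherical area form of mass one, let $\mathrm{Ram}_i$ be the ramification
divisor of $x_i$, and put
\[
 \nu_i=n_i^{-1}\,\E_\infty\,(x_i)_*(\mathrm{Ram}_i+y_i^*\omega).
\]
By Riemann--Hurwitz, $\nu_i$ has mass at most $4+d$. Passing to a
subsequence, assume that $\nu_i\to\nu$ and that
$\rho_i=\deg y_i/n_i\to\rho>0$. The Julia set is uncountable, so it contains
the center of a disc $B\subset\C$ with $\n u(\overline B)<1/10$.

A component of $x_i^{-1}(B)$ of degree $e\geq2$ carries ramification at least
$e-1\geq e/2$. A component of degree one defines a map
$\psi=y_i\circ x_i^{-1}$ on $B$. Call it a \emph{sheet} if $\psi$ belongs to
\[
 \mathcal K=\Bigl\{\psi:B\to\P^1(\C)\text{ holomorphic}:
 \int_B\psi^*\omega\leq\tfrac12\Bigr\}.
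\]
The average number of sheets is at least $(1-2\nu_i(B))n_i$, which exceeds
$n_i/2$ for large $i$. The family $\mathcal K$ is compact by Zalcman's lemma,
because a nonconstant meromorphic function on $\C$ has area at least one. Put
$\Pi_i=n_i^{-1}\E_\infty\sum_{\text{sheets}}\delta_\psi$. Passing to a
further subsequence, $\Pi_i$ converges to a nonzero measure $\Pi$ on
$\mathcal K$.

Let $\chi$ be a smooth real function with compact support in $B$. Since $\mu$
has continuous potentials, the function
\[
 \ell(\psi,\rho')=\int_B\chi\,(\rho'\mu-\psi^*\mu)
\]
is continuous in $(\psi,\rho')$. In Lemma~\ref{lem:hodge}(2), take
$\varphi_\iota=\pm\chi\circ x_i$ on each sheet, with the sign of
$\ell(\psi,\rho_i)$, and $\varphi_\iota=0$ elsewhere. By conformal
invariance, its Dirichlet integral is $O_\chi(n_i)$. Hence
\[
 \Bigl(\int\abs{\ell(\psi,\rho_i)}\,d\Pi_i(\psi)\Bigr)^2
 \ll_\chi\frac{\langle x_i,y_i\rangle}{n_i}\longrightarrow0.
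\]
It follows that $\psi^*\mu=\rho\mu|_B$ for every $\psi$ in the support of
$\Pi$. This support is compact, and it contains no constant map since
$\mu(B)>0$. By Levin's theorem it is finite, so $\Pi$ has an atom $\psi_0$.

Finally, $m_i\geq\int(\mathrm{id},\psi)_*(\mu|_B)\,d\Pi_i(\psi)$. In the
limit, $\mu\times\mu$ gives positive mass to the graph of $\psi_0$. This
contradicts Fubini's theorem, because $\mu$ has no atoms.
\end{proof}

\begin{proposition}\label{prop:list}
There are $c_2>0$ and a finite set $\mathcal G$ of irreducible curves, none
of them a fiber, with the following property. If $C$ is irreducible of
bidegree $(a,b)$ with $a,b\geq1$, and $\hh f(C)<c_2$, then
$(\iter fk,\iter fl)(C)\in\mathcal G$ for some $k,l\geq0$ with $d^k<da$ and
$d^l<db$.
\end{proposition}
\begin{proof}
Define $k,l$ by $a\leq d^k<da$ and $b\leq d^l<db$. The normalization of $C$
has genus at most $ab$. Let $x$ and $y$ be its two projections followed by
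$\iter fk$ and $\iter fl$, respectively. Both degrees lie in $[ab,dab)$, and
\[
 \langle x,y\rangle=d^{k+l}\hh f(C)\leq d\,\hh f(C)\deg x.
\]
If the proposition were false, there would be curves $C_i$ with
$\hh f(C_i)\to0$ whose images under the corresponding maps $(x,y)$ are
pairwise distinct. Lemma~\ref{lem:rigidity} excludes this.
\end{proof}

\section{Local abelian congruences in relative degree}\label{sec:local}

In this section $f$ is arbitrary and $(p,v)$ is admissible. Let
$F\subseteq\Kab$ be a finite extension of $K$. We recall the congruences of
\cite{AZ00}, in the form used in \cite{Zha26}. There are $q\in\{1,p\}$ and
$\sigma$ in the decomposition group of $F/K$ at $v$ such that
\begin{equation}\label{eq:az}
 \abs{\sigma a-a^q}_w\leq p^{-1/(p-1)}
 \qquad(w\mid v,\ a\in\mathcal O_{F_w}).
\end{equation}
Moreover, if $q=1$ then $\sigma$ has order $p$, and \eqref{eq:az} also holds
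for its powers.

To see this, fix $w$ and embed $F_w$ in $\Q_p(\zeta)$, where $\zeta$ has
order $p^nm$, with $p\nmid m$ and $n$ minimal. If $n\leq1$, the ramification
index is at most $p-1$; take $q=p$ and let $\sigma$ be a Frobenius element.
If $n\geq2$, take $q=1$ and $\sigma\zeta=\zeta^{1+p^{n-1}m}$. This
automorphism multiplies $\zeta$ by a $p$-th root of unity, and it is
nontrivial on $F_w$ by minimality. Since $F/K$ is abelian, the congruence at
one $w\mid v$ implies it at all the others. We fix one choice of $(q,\sigma)$
for each $F$.

Now let $L/K$ be finite, let $F=L\cap\Kab$, and call $q$ the \emph{type} of
$L$. Conjugate fields have the same $F$ and hence the same type. Let $I(L)$
be the set of embeddings $L\to\Kbar$ that extend $\sigma$. It has
$[L:F]=[L\Kab:\Kab]$ elements. For $g\in I(L)$, put
\[
 \tau_w(g)=\min_{x\in\P^1(L)}t_{q,w}(x,gx),\qquad \tau(g)=\E_v\tau_w(g).
\]
The number $\tau_w(g)$ is rational and depends only on the restriction of $w$
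to $L\cdot gL$.

\begin{lemma}\label{lem:local}
For every $w\mid v$, we have $\sum_{g\in I(L)}\tau_w(g)\geq1/(p-1)$.
\end{lemma}
\begin{proof}
Write $\mathcal O_{L_w}=\Z_p[a]$, and let $A$ be the minimal polynomial of
$a$ over $F_w$. Let $g$ run over the embeddings $L_w\to\C_w$ that extend
$\sigma$ on $F_w$; they restrict to distinct elements of $I(L)$. By
\eqref{eq:az},
\[
 \prod_g\abs{a^q-ga}_w=\abs{A^\sigma(a^q)-A(a)^q}_w\leq p^{-1/(p-1)}.
\]
For $b\in\Z_p[a]$ we have
$\abs{b^q-gb}_w\leq\max\{p^{-1},\abs{a^q-ga}_w\}$. Applying this to $x$ or to
$1/x$ gives $\tau_w(g)\geq\min\{1,-\log_p\abs{a^q-ga}_w\}$. Now sum over $g$.
\end{proof}

\begin{lemma}\label{lem:remaining}
Let $\Psi$ and $x$ be as in Lemma~\ref{lem:transversal}. Suppose that $K(x)$
has type $q$ and that $[\Kab(x):\Kab]\leq D$. Let $I_x$ be the set of
$g\in I(K(x))$ with $(x,gx)\notin\Psi$ and $\tau(g)\geq1/(4pD)$. Then
\[
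 \sum_{g\in I_x}\tau(g)\geq\frac1{4p}.
\]
If $q=1$, then $gx\neq x$ for every $g\in I(K(x))$.
\end{lemma}
\begin{proof}
The points $gx$ are distinct. By Lemma~\ref{lem:local}, for each $w\mid v$,
\[
 \frac1{p-1}\leq
 \min\Bigl\{1,\sum_{(x,gx)\in\Psi}t_{q,w}(x,gx)\Bigr\}
 +\sum_{(x,gx)\notin\Psi}\tau_w(g).
\]
Apply $\E_v$. The first term contributes less than $1/(2p)$, by
Lemma~\ref{lem:transversal}. The $g$ with $\tau(g)<1/(4pD)$ contribute at
most $1/(4p)$. For the last assertion, note that $\sigma\neq\mathrm{id}$ when
$q=1$.
\end{proof}

\begin{proposition}\label{prop:count}
There are constants $c_3,c_4$ with the following property. Let
$P\in\P^1(\Kbar)$ satisfy $[\Kab(P):\Kab]\leq D$, let $q$ be the type of
$K(P)$, and put $N_0=c_3p^3D^2\log(2pD)$. Let $\Lambda\geq1$, and assume
that:
\begin{enumerate}
\item $\hh f(P)\leq c_4/(p^3N_0)$;
\item every irreducible curve of bidegree $(a,b)$, $1\leq a,b\leq N_0$, which
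contains more than $\Lambda ab$ points of height at most $\hh f(P)$, is
$q$-transversal or equal to $\Delta$.
\end{enumerate}
Then $[K(P):K]\ll\Lambda p^6D^3(\log 2pD)^2$.
\end{proposition}
\begin{proof}
Let $S=G_K\cdot P$, and let $J$ be the least integer with $2^J\geq4pD$. For
$1\leq j\leq J$, apply Lemma~\ref{lem:aux} with $R=\mathscr S_q$, $s=p+1$,
$\tau_w=1$ and $\theta=2^{-j}$. We obtain forms $H_j$ of degree
$N_j\ll4^jp\log(2pD)$, and we choose $c_3$ so that $\sum_jN_j\leq N_0$. If
$c_4$ is small enough, then $H_j$ vanishes at $(x,gx)$ whenever $x\in S$,
$g\in I(K(x))$ and $\tau(g)\geq2^{-j}$.

Let $\Psi$ be the union of the $q$-transversal components of the curves
$H_j=0$, and let $\mathcal E$ be given by Lemma~\ref{lem:transversal} with
$N=N_0$. The pairs $(x,gx)$ with $x\in S\setminus\mathcal E$ and $g\in I_x$
are distinct. None of them lies on a $q$-transversal component of any $H_j$,
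and none lies on $\Delta$ if $q=1$. So they lie only on components that are
neither $q$-transversal nor equal to $\Delta$. The bidegrees of the
components of $H_j$ satisfy $\sum ab\leq N_j^2$. By (2), at most
$\Lambda N_j^2$ of the pairs have $\tau(g)\geq2^{-j}$. Summing
Lemma~\ref{lem:remaining} over $x$, we find
\[
 \frac{\#S-\#\mathcal E}{4p}
 \leq\sum_{j=1}^J2^{1-j}\Lambda N_j^2
 \ll\Lambda p^5D^3(\log 2pD)^2.
\]
As $\#\mathcal E\ll p^6D^2(\log 2pD)^2$, the proposition follows.
\end{proof}

\section{Small points for nonexceptional maps}\label{sec:nonex}

Let $f$ be nonexceptional, and let $\mathcal G$ be as in
Proposition~\ref{prop:list}. Enlarge $K$ so that the curves in $\mathcal G$
are defined over $K$. This does not affect the conclusion of that
proposition.

\begin{lemma}\label{lem:prime}
There is an admissible $(p,v)$ with the following property. Every irreducible
curve $C$ with $(\iter fk,\iter fl)(C)\in\mathcal G$ for some $k,l\geq0$ is
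$p$-transversal, and is $1$-transversal unless $C=\Delta$.
\end{lemma}
\begin{proof}
Choose $p$ larger than $d$ and than the partial degrees of all
$\Gamma\in\mathcal G$. Require that each $\widetilde\Gamma$ be geometrically
integral. Require also that $\widetilde\Gamma$ be the graph of
$\iter{\widetilde f}j$, $j\geq0$, only if $\Gamma$ is the graph of
$\iter fj$, and likewise for transposed graphs. For degree reasons only
finitely many $j$ are concerned. So these conditions exclude finitely many
places, and Chebotarev's theorem provides an admissible $(p,v)$ satisfying
them.

Let $\Gamma=(\iter fk,\iter fl)(C)$, and write $\Gamma$ also for an equation
that is primitive at $v$. Then $C$ is a component of the zero locus of the
primitive form
\[
 \Gamma'=\Gamma\bigl(\iter{\mathbf F}k(\mathbf X),
 \iter{\mathbf F}l(\mathbf Y)\bigr).
\]
Suppose that $C$ is not $q$-transversal. Then $\widetilde\Gamma$ is the image
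of $t\mapsto(\iter{\widetilde f}k(t),\iter{\widetilde f}l(t^q))$. Its
projections have degrees $d^k/e$ and $qd^l/e$, where $e$ is the degree of
this parametrization. Since $e\mid d^k$, we have $p\nmid e$. If $q=p$, the
second degree is then divisible by $p$, contrary to our choice.

So $q=1$, and by symmetry we may assume $l\geq k$. Then $\widetilde\Gamma$ is
the graph of $\iter{\widetilde f}{(l-k)}$. Hence $\Gamma$ is the graph of
$\iter f{(l-k)}$, and $\Gamma'$ is the equation of
$\iter fl(x)=\iter fl(y)$. Since $\iter{\widetilde f}l$ is separable,
$\widetilde{\mathscr S}_1$ divides $\widetilde{\Gamma'}$ exactly once. The
component $\Delta$ accounts for this factor, so $C=\Delta$.
\end{proof}

Fix this pair $(p,v)$, which depends only on $f$ and $K$. Apply
Lemma~\ref{lem:many} with $\Lambda$ a large multiple of $\log N$, and then
Proposition~\ref{prop:list} and Lemma~\ref{lem:prime}. We obtain the
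following statement.

\begin{proposition}\label{prop:rich}
There are constants $c_5,c_6$ such that the following holds for $N\geq2$. Let
$C$ be irreducible of bidegree $(a,b)$, $1\leq a,b\leq N$. Suppose that $C$
contains more than $c_5ab\log N$ points of height at most $c_6/N$. Then
$(\iter fk,\iter fl)(C)\in\mathcal G$ for some $k,l$ with $d^k,d^l<dN$. In
particular, for each $q\in\{1,p\}$, the curve $C$ is $q$-transversal or equal
to $\Delta$.\qed
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} for nonexceptional maps]
Since $p$ is fixed, $N_0\asymp D^2\log2D$. Suppose that
$\hh f(P)<c/(D^2\log2D)$, with $c$ small. By Proposition~\ref{prop:rich},
both hypotheses of Proposition~\ref{prop:count} hold with
$\Lambda\ll\log N_0$. Therefore $[K(P):K]\ll D^3(\log2D)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $[M:\Kab]\leq D$, and let $P\in\P^1(M)$ satisfy
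$\hh f(P)<cD^{-1}(\log2D)^{-2}$, with $c$ small. Put $L=K(P)$, let $q$ be its
type, and let $S_0$ be the set of conjugates of $P$ that lie in $\P^1(L)$.
Each of them generates $L$ over $K$. We claim that
\begin{equation}\label{eq:aut}
 \#S_0\ll D^2(\log2D)^3.
\end{equation}

For each $g\in I(L)$ with $\tau(g)\geq1/(4pD)$, apply Lemma~\ref{lem:aux}
with $R=\mathscr S_q$, $\tau_w=\tau_w(g)$ and $\theta=\tau(g)$. This time
$\Theta\ll1/\tau(g)\ll D$. We obtain a form $H_g$ of degree
$N_g\ll\log(2D)/\tau(g)$ that vanishes at $(x,gx)$ for all $x\in S_0$. Let
$N\asymp D\log2D$ be an upper bound for the $N_g$.

Let $\Psi$ be the union of the $q$-transversal components of the curves
$(\iter fk,\iter fl)^{-1}(\Gamma)$, for $\Gamma\in\mathcal G$ and
$d^k,d^l<dN$. Its partial degrees are $\ll N\log N\ll D(\log2D)^2$. So
Lemma~\ref{lem:remaining} applies to all $x\in S_0$ outside a set
$\mathcal E$ with $\#\mathcal E\ll D(\log2D)^3$.

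For a given $g$, each fiber contains at most one of the pairs $(x,gx)$. By
Proposition~\ref{prop:rich}, the number of $x\in S_0\setminus\mathcal E$ with
$g\in I_x$ is therefore $\ll N_g^2\log N$. Summing
Lemma~\ref{lem:remaining} over $x$ gives
\[
 \#S_0-\#\mathcal E\ll\sum_g\tau(g)N_g^2\log N
 \ll(\log2D)^3\sum_g\frac1{\tau(g)}\ll D^2(\log2D)^3.
\]
This proves \eqref{eq:aut}.

Choose a finite Galois extension $K_1/K$ with $M\subseteq K_1\Kab$. The
subgroup $\Gal(K_1\Kab/K_1)$ is central in $\Gal(K_1\Kab/K)$. So the points
in its orbit through $P$ all have the same stabilizer, and they belong to
$S_0$. Hence $[K(P):K]\leq[K_1:K]\,\#S_0$. By \eqref{eq:aut} this is bounded
independently of $P$, and Northcott's theorem concludes the proof.
\end{proof}

\section{Small points for non-CM Latt\`es maps}\label{sec:lattes}

Let $f$ be a Latt\`es map attached to an elliptic curve $E$ with
$\End_{\Kbar}(E)=\Z$. After enlarging $K$ and conjugating $f$, we may assume
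that $E$ is defined over $K$, that $E[3]\subseteq E(K)$, and that
\[
 \hh f\circ\pi=2\hh E
\]
for a Weierstrass $x$-coordinate $\pi$; see \cite[Section~6]{FP26}. Here
$\hh E$ is the N\'eron--Tate height attached to $(O)$. Define $f_p\in K(z)$
by $f_p\circ\pi=\pi\circ[p]$, so that $\hh f\circ f_p=p^2\hh f$.

In this section $(p,v)$ is admissible and $p$ is large. Then the Weierstrass
equation has good reduction at $v$, and $G_K$ acts transitively on
$E[p]\setminus\{O\}$ by Serre's theorem \cite{Ser72}. The reduction is
ordinary, since the trace of Frobenius is congruent to $2$ modulo $3$ and has
absolute value less than $p$.

\begin{lemma}\label{lem:galateau}
Let $\delta>0$, and let $C$ be irreducible of bidegree $(a,b)$, with
$1\leq a,b\leq N$. Then $C$ is $p$-transversal or
$\hh f(C)\gg_\delta N^{-\delta}$.
\end{lemma}
\begin{proof}
Let $C'\subset E^2$ be an irreducible component of $(\pi,\pi)^{-1}(C)$.
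Suppose first that $C'$ is not a translate of an abelian subvariety.
Galateau's theorem \cite{Gal10}, which applies to powers of an elliptic
curve, says that its essential minimum is
$\gg_\delta(\deg C')^{-1-\delta}$. The essential minima of $C$ and $C'$ are
comparable, and $\deg C'\ll\max\{a,b\}$. By Lemma~\ref{lem:hodge}(1), the
essential minimum of $C$ is at most $\hh f(C)/\max\{a,b\}$. This gives the
lower bound.

Otherwise, $C'$ lies in a curve $[m]R+[m']R'=T$ with $(m,m')\neq(0,0)$. Let
$\phi$ be the Frobenius endomorphism of $\widetilde E$. If $C$ were not
$p$-transversal, one of the endomorphisms $[m]\pm[m']\phi$ would have an
infinite fiber, and so would vanish. Taking degrees gives $m^2=p(m')^2$,
which is impossible.
\end{proof}

Translates of the diagonal need not be $1$-transversal, so fields of type $1$
require another argument. As in \cite{AZ00,Rat04}, we strengthen the
congruence by applying an endomorphism with inseparable reduction.

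\begin{lemma}\label{lem:wild}
Suppose that $K(P)$ has type $1$. Put $D=[\Kab(P):\Kab]$ and
$e=[\Kab(P):\Kab(f_p(P))]$, and assume $e\leq(p-1)/12$. Then
\[
 p/e\ll p^3D\,\hh f(P)+\log(pD).
\]
\end{lemma}
\begin{proof}
Let $F=K(P)\cap\Kab$ and $\sigma$ be as in Section~\ref{sec:local}. The point
$P$ has $pD$ conjugates over the fixed field $F^\sigma$. Since $p>3$, they
are not branch values of $\pi$, so their preimage $\Sigma\subset E(\Kbar)$
has $2pD$ elements. The group $G_{F^\sigma}\times\{\pm1\}$ acts transitively
on $\Sigma$, so the fibers of $[p]$ on $\Sigma$ have a common size $j$. The
$pD$ conjugates form $p$ orbits over $\Kab$, on each of which $f_p$ is
$e$-to-one. Hence $j\leq2pe$. Put $n=\#[p]\Sigma=2pD/j$.

For $w\mid v$, let $\lambda_w(R)=\frac12\log^+\abs{\pi(R)}_w$ be the N\'eron
function, and put
\[
 s_w(R)=\min\Bigl\{\frac1{p-1},\frac{\lambda_w(R)}{\log p}\Bigr\}.
\]
The quasi-parallelogram law reads
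$-\log\delta_w(\pi R,\pi R')=\lambda_w(R-R')+\lambda_w(R+R')$. So
Lemma~\ref{lem:local}, applied to $K(\pi R)$ with each of
$\sigma,\ldots,\sigma^{p-1}$, gives
\begin{equation}\label{eq:depth}
 \sum_{R'\in\Sigma\setminus\{R\}}s_w(R-R')\geq1\qquad(R\in\Sigma).
\end{equation}
In the formal group we have $\abs{[p]t}_w\leq\max\{\abs{pt}_w,\abs t_w^p\}$,
and therefore
\begin{equation}\label{eq:accelerate}
 \lambda_w([p]R)\geq(p-1)(\log p)\,s_w(R).
\end{equation}

Let $k_w(R)$ be the number of $R'\in\Sigma$ with $[p]R'=[p]R$ and
$\widetilde R'=\widetilde R$. By transitivity and ordinary reduction, a given
nonzero point of $E[p]$ reduces to $O$ at a proportion $1/(p+1)$ of the
$w\mid v$. Thus
\[
 \E_vk_w(R)=1+\frac{j-1}{p+1}\leq3e.
\]
Call $R$ \emph{sparse at $w$} if $k_w(R)\leq6e$. Each $R$ is sparse at a
proportion at least $1/2$ of the $w\mid v$. When it is, the $R'$ with
$[p]R'=[p]R$ contribute at most $6e/(p-1)\leq1/2$ to \eqref{eq:depth}.

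Let $Z\neq Z'$ be points of $[p]\Sigma$. There are at most $6ej$ pairs
$(R,R')\in\Sigma^2$ above $(Z,Z')$ with $R$ sparse at $w$ and
$s_w(R-R')>0$. Summing \eqref{eq:depth} over the sparse points and using
\eqref{eq:accelerate}, we obtain
\begin{equation}\label{eq:gain}
 \frac{nj}4\leq\frac{6ej}{(p-1)\log p}\;
 \E_v\sum_{Z\neq Z'}\lambda_w(Z-Z').
\end{equation}

On the other hand, decompose $\hh E$ into N\'eron functions. Their sum over
the differences of $n$ distinct points is nonnegative at the places of good
reduction. It is at least $-O(n\log2n)$ at each of the other places, by the
estimates of Elkies and Hindry--Silverman; see \cite{BP05}. As
$\hh E(Z-Z')\leq2p^2\hh f(P)$, it follows that
\[
 \E_v\sum_{Z\neq Z'}\lambda_w(Z-Z')\ll n^2p^2\hh f(P)+n\log2n.
\]
Combine this with \eqref{eq:gain} and $n\leq2pD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for non-CM Latt\`es maps]
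We may assume $\eta\leq1$ and $D=[\Kab(P):\Kab]$, and we argue by induction
on $D$. Implied constants may now depend on $\eta$. The constant $c$ will be
fixed by the last two cases below, which do not use the induction hypothesis.

Let $T=(T_0\log2D)^{3/\eta}$, where $T_0$ is large in terms of $f,K,\eta$. By
Chebotarev's theorem there is an admissible $(p,v)$ with $T\leq p\leq2T$. Put
$e=[\Kab(P):\Kab(f_p(P))]$, and assume that $\hh f(P)<cD^{-2-\eta}$.

Suppose first that $e\geq p^{1-\eta/3}$. Then $e^{2+\eta}\geq p^2$. The point
$f_p(P)$ has degree $D/e<D$ over $\Kab$, and its height is less than
$c(D/e)^{-2-\eta}$. By induction,
\[
 [K(P):K]\leq p^2[K(f_p(P)):K]\leq p^2c^{-1}(D/e)^{3+\eta}
 \leq c^{-1}D^{3+\eta}.
\]

Suppose next that $e<p^{1-\eta/3}$ and that $K(P)$ has type $1$. For $T_0$
large, Lemma~\ref{lem:wild} applies. Its term $\log(pD)$ is absorbed by
$p/e\geq p^{\eta/3}\geq T_0\log2D$. Thus
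$\hh f(P)\gg(p^3D)^{-1}\gg D^{-2}$, which is impossible for small $c$.

Suppose finally that $K(P)$ has type $p$. Put $\delta=\eta/10$, so that
$N_0\ll D^{2+\delta}$ in Proposition~\ref{prop:count}. Hypothesis (1) of that
proposition holds for small $c$. Let $\Lambda$ be a large multiple of
$N_0^{2\delta}$, and let $C$ be a curve as in hypothesis (2). By
Lemma~\ref{lem:many},
\[
 \hh f(C)\ll cN_0D^{-2-\eta}+\Lambda^{-1}\log(\Lambda N_0).
\]
For suitable $c$ and $\Lambda$, this is smaller than the lower bound of order
$N_0^{-\delta}$ in Lemma~\ref{lem:galateau}. So $C$ is $p$-transversal, and
Proposition~\ref{prop:count} gives
\[
 [K(P):K]\ll N_0^{2\delta}p^6D^3(\log2pD)^2\ll D^{3+\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orbit}]
Put $D=[\Kab(P):\Kab]$. If $\hh f(P)<cD^{-2-\eta}$, which includes the
preperiodic case, apply Theorem~\ref{thm:main}. Otherwise
$\iter fn(P)=\alpha$ for some $n$, and
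\[
 [K(P):K]\leq d^n=\hh f(\alpha)/\hh f(P)
 \leq c^{-1}\hh f(\alpha)D^{2+\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lehmer}]
By Theorem~\ref{thm:main}, we may assume that $n=[K(P):K]\ll D^{3+\eta'}$,
with $\eta'>0$ as small as we wish. This gives (i). By Baker's theorem
\cite{Bak06}, quoted in the introduction, some iterate $\iter fk(P)$ with
$k\ll n\log2n$ has height $\gg1/n$. Hence $\hh f(P)\geq\exp(-O(n\log2n))$,
which gives (ii).
\end{proof}

\end{document}
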